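\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\title{Coloring plane near-quadrangulations\\ in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected plane graph, let $C$ be a subgraph of $G$ with a given $3$-coloring, and let $k$ be the
number of faces of $G$ of length other than four plus the number of components of $C$. We give a deterministic
algorithm which extends the coloring to $G$, or decides that this is impossible, in time
$2^{O(\sqrt{k}\log^4 k)}|G|^{O(1)}$. Neither the lengths of the faces nor the size of $C$ are restricted.
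The previous bounds were at least exponential in $k$, already for two precolored cycles. Under the Exponential
Time Hypothesis, our exponent is optimal up to the polylogarithmic factor.

The algorithm rests on a separator theorem for planar flows with few sources and sinks, and on a
reduction to instances of size polynomial in $k$.
\end{abstract}

Planar $3$-colorability is NP-complete~\cite{gj}, but it becomes tractable when nearly all faces have length four.
Such near-quadrangulations are the core case in the theory of $3$-coloring triangle-free graphs on surfaces
developed by Dvořák, Král' and Thomas~\cite{dkt4,dkt6,dkt7}. That theory proceeds by cutting along cycles,
and so it needs algorithms that extend a given coloring of a subgraph.

The explicit algorithms for this task use Tutte's duality between colorings and flows~\cite{tutte}.
A $3$-coloring corresponds to a flow in the dual graph whose excess at a face of length $t$ is a multiple of three,
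has the parity of $t$, and is at most $t$ in absolute value. Let $r(t)$ count such numbers. We write $|G|$ for the
number of vertices of $G$. Dvořák and Lidický~\cite{dl} dealt with one precolored facial cycle, and Dvořák and
Pekárek with two.

\begin{theorem}[Dvořák and Pekárek~\cite{dp}]\label{thm-dp}
Let $G$ be a simple connected plane graph in which the cycles bounding two faces are precolored. An extension to a
$3$-coloring of $G$ can be found, or shown not to exist, in time $O(rq|G|)$. Here $r$ is the product of $r(|f|)$ over the
other faces $f$, and $q$ is one more than the total length of the faces of length other than four.
\end{theorem}

Bang, Dvořák, Heath and Lidický~\cite{bdhl} generalized this to all orientable surfaces and to arbitrary precolored
sets of vertices. All three algorithms try the possible excesses one by one, and so their complexity contains the product of the
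numbers $r(|f|)$. We have $r(4)=1$, but $r(t)\ge 2$ for every other $t\ge 3$, and $r(t)$ grows linearly in $t$. Hence this product
is at least exponential in the number of faces of length other than four, and it is not bounded by any function of that number.
We replace it by a subexponential function.

\begin{theorem}\label{thm-main}
Let $G$ be a simple connected plane graph and let $C$ be a subgraph of $G$ with a given $3$-coloring. Let $k\ge 2$ be at least the
number of faces of $G$ of length other than four plus the number of components of $C$. There is a deterministic algorithm
which, in time
$$2^{O(\sqrt{k}\log^4 k)}\,|G|^{O(1)},$$
extends the coloring to a $3$-coloring of $G$ or decides that no extension exists.
\end{theorem}

Under the Exponential Time Hypothesis, $3$-colorability of $n$-vertex planar graphs cannot be decided in time
$2^{o(\sqrt n)}$, see~\cite[Chapter~14]{cygan}. Such graphs have $O(n)$ faces, and thus no algorithm can run in time
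$2^{o(\sqrt k)}|G|^{O(1)}$. The same holds in the setting of Theorem~\ref{thm-dp}, since we can attach two precolored triangles
by paths of length two.

As in~\cite{dp}, we can cut a toroidal graph along a shortest non-contractible cycle and try all colorings of that cycle.

\begin{corollary}
Let $G$ be a simple graph with a $2$-cell drawing in the torus of edge-width $w$, with at most $k$ faces of length other than four,
where $k\ge2$. Then $3$-colorability of $G$ can be decided in time $2^{w+O(\sqrt k\log^4 k)}|G|^{O(1)}$.
\end{corollary}

Theorem~\ref{thm-main} has some limitations. We do not know whether the factor $\log^4k$ can be removed, or whether the components of $C$
can be left out of the parameter. In the plane, the algorithm of~\cite{bdhl} depends only polynomially on their number,
and it also applies to other surfaces. Moreover, we do not optimize the polynomial factor, and for
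fixed small $k$ the algorithm of Theorem~\ref{thm-dp} remains the practical one.

The proof draws on several known ideas. Guessing a separator made of few shortest paths is the Voronoi technique of Marx and
Pilipczuk~\cite{mp}. The difficulty here is that the relevant metric depends on the unknown solution. Precolored vertices are handled
by rounding distances, in the spirit of~\cite{bdhl}. Zero-sum arguments are familiar from congruency-constrained optimization~\cite{nsz}.
The behavior of long quadrangulated cylinders with short boundaries was described in~\cite{dkt6,dl3}. Our use of determinants
to bound the number of relevant cuts is inspired by Kratsch and Wahlström~\cite{kw}.

In Section~\ref{sec-flow}, we restate the problem in terms of flows. In Section~\ref{sec-forest}, we show that some solution
is saturated along a spanning forest with few components and with easily described paths. Section~\ref{sec-rec} turns this into an
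algorithm with complexity $|G|^{O(\sqrt k\log^3k)}$. Sections~\ref{sec-tube} and~\ref{sec-col} show that it suffices to run
this algorithm on graphs of size $k^{O(1)}$, which proves Theorem~\ref{thm-main}.

\section{Flows with congruence constraints}\label{sec-flow}

From now on, graphs are drawn in the sphere and may have loops and parallel edges. All congruences are modulo $3$ unless stated otherwise.
Each edge gives two opposite \emph{darts} $e$ and $\bar e$. Walks are directed, and a \emph{cycle} is a closed walk
without repeated vertices; in particular, loops and walks $e\bar e$ are cycles. For a function $g$ on darts and a walk $W$, let $g(W)$ be the
sum of $g$ along $W$, called the \emph{$g$-length} of $W$. The corresponding distance is $\dist_g$.

A \emph{form} is an integer function $\psi$ on darts with $\psi(\bar e)=-\psi(e)$, that is, a flow in the dual graph.
Its \emph{excess} $\partial\psi(f)$ is its sum along the walk that has the face $f$ on its left, and
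$\Vert\partial\psi\Vert=\sum_f|\partial\psi(f)|$. For a function $p$ on vertices, let $dp(uv)=p(v)-p(u)$.
The following facts are standard.

\begin{observation}\label{obs-basic}
Let $\psi$ be a form on a connected plane graph.
\begin{itemize}
\item[(a)] We have $\partial\psi=0$ if and only if $\psi=dp$ for some $p$. The same holds modulo $3$.
\item[(b)] For a closed walk $W$ with winding numbers $\omega_W$, we have $\psi(W)=\sum_f\omega_W(f)\partial\psi(f)$.
In particular, $|\psi(Z)|\le\Vert\partial\psi\Vert/2$ for every cycle $Z$.
\item[(c)] The form $\psi$ is a sum of unit flows along paths and cycles of the dual, such that every partial sum lies between $0$ and $\psi$
on every dart. There are $\Vert\partial\psi\Vert/2$ paths, and they end in faces of non-zero excess.
\item[(d)] Let $\kappa$ map darts to $\Z\cup\{\infty\}$. An integer function $p$ on a set $U$ of vertices extends to all vertices so that
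$dp\le\kappa$ if and only if no cycle has negative $\kappa$-length and $p(v)-p(u)\le\dist_\kappa(u,v)$ for all $u,v\in U$.
\end{itemize}
\end{observation}

An \emph{instance} consists of a connected plane graph with the following data:
\begin{itemize}
\item a \emph{capacity} $\ell(e)\in\Z\cup\{\infty\}$ for each dart, and a form $\beta$;
\item a set of faces called \emph{terminals}, and a prescribed excess for each other face;
\item a non-empty set of vertices called \emph{pins}, each with a color in $\Z_3$.
\end{itemize}
Its \emph{parameter} is the number of terminals and pins. A form $\psi$ is \emph{admissible} if $\psi\le\ell$ and $\psi$ has the prescribed
excesses. It is \emph{congruent} if $\psi+\beta\equiv d\varphi$ for a function $\varphi$ that gives each pin its color.
A \emph{solution} is an admissible congruent form. The \emph{slack} of $\psi$ is $\ell-\psi$, and a dart or a walk is \emph{tight} if
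all its darts have slack zero.

An admissible form $\psi_0$ can be found by a flow algorithm, if one exists. Replacing $\ell$ by $\ell-\psi_0$ and $\beta$ by $\beta+\psi_0$, we obtain an
equivalent instance in which $\ell\ge0$ and all prescribed excesses are zero. We call such an instance \emph{normalized}.

For a $3$-coloring $\varphi$, the \emph{form of $\varphi$} is the form $\delta$ with values $\pm1$ such that $\delta\equiv-d\varphi$.
Its excess at a face of length four is even, divisible by three and at most four in absolute value, and thus zero. Consider a loopless connected plane graph $G$
with a non-empty precolored subgraph $C$. A \emph{sign form} is a form with values $\pm1$ that has excess zero at the faces of length four and agrees on $C$ with the
form of the precoloring. Fix any form $\eta$ with values $\pm1$, substitute $\psi=(\delta-\eta)/2$, and put $\beta=-\eta$. Let $\ell=(1-\eta)/2$ outside $C$,
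and let $\ell$ be the forced value of $\psi$ on $C$. This gives the following.

\begin{observation}\label{obs-col}
There is an instance on $G$ whose terminals are the faces of length other than four and which has one pin in each component of $C$, with
the following properties. Admissible forms $\psi$ correspond to sign forms $\delta$, and $\psi+\beta\equiv-\delta$. The slack is $(1-\delta)/2$ outside $C$ and zero on $C$.
The instance has a solution if and only if the precoloring extends.
\end{observation}

\begin{lemma}\label{lemma-prox}
If a normalized instance with parameter at most $k$ has a solution, then it has one that is a sum of at most $2k$ unit flows along paths and cycles of the dual.
In particular, this solution $\psi$ satisfies $\Vert\partial\psi\Vert\le4k$, $|\partial\psi(f)|\le 2k$ and $|\psi(e)|\le2k$ for all $f$ and $e$.
\end{lemma}
\begin{proof}
Decompose a solution by Observation~\ref{obs-basic}(c). Every partial sum is admissible. Fix paths from one pin to all the others. Assign to each summand the
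vector of its excesses at the terminals and its values on these paths, taken modulo $3$. By a theorem of Olson~\cite{olson}, any $2k+1$ vectors in $\Z_3^k$ have
a non-empty subfamily with sum zero. The corresponding partial sum is congruent to $dp$ for some $p$ that vanishes on the pins, and so subtracting it leaves a solution.
We repeat this until at most $2k$ summands remain.
\end{proof}

Once the excesses are fixed, the problem is easy.

\begin{lemma}\label{lemma-pins}
Consider an instance with finite capacities and parameter at most $k$. Let $\psi'$ be an admissible form with slack $\mu$ such that $\partial(\psi'+\beta)\equiv0$.
In polynomial time, we can find either a solution with the same excesses as $\psi'$, or pins $u_1,\ldots,u_t,u_{t+1}=u_1$ with $t\le k$ and with the following property.
If $W_i$ is a $\mu$-shortest path from $u_i$ to $u_{i+1}$ for each $i$, then $\sum_i\mu(W_i)<2k$, and every congruent form $\psi$ with $\partial\psi=\partial\psi'$ satisfies
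$\psi(W_i)>\ell(W_i)$ for some $i$.
\end{lemma}
\begin{proof}
Write $\psi'+\beta\equiv d\varphi'$. For each pin $u$, choose an integer $c(u)$ congruent to its color minus $\varphi'(u)$.
The congruent forms with the given excesses are the forms $\psi'+dp$ where $p(u)=c(u)+3y(u)$ on the pins, for integers $y(u)$.
By Observation~\ref{obs-basic}(d), one of them is admissible if and only if the system
$$y(v)-y(u)\le\bigl\lfloor(\dist_\mu(u,v)+c(u)-c(v))/3\bigr\rfloor\qquad\text{for all pins $u,v$}$$
is solvable. If it is not, we find a cyclic sequence of distinct pins along which the right-hand sides have a negative sum.
Then $\sum_i\mu(W_i)\le 2t-3$. Moreover, every $y$ violates one of these $t$ inequalities, which means that $dp(W_i)>\mu(W_i)$ for some $i$.
\end{proof}

\section{Forests of tight paths}\label{sec-forest}

Number the darts and give the $i$-th one the \emph{tie-breaking weight} $2^{-i}$. For a non-negative function $\lambda$ on darts, the \emph{$\lambda$-geodesic} from $u$ to $v$ is
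the $\lambda$-shortest path of least tie-breaking weight. Subpaths of geodesics are geodesics, the geodesics from one vertex form a tree, and adding $dp$ to $\lambda$ does not
change them.

In the following lemma, $\mu$ will be the slack of the unknown solution, while the $\lambda$-geodesics will be known to the algorithm. The usual separator formed by two
geodesics~\cite{lt} may have large $\mu$-length. We show that this only happens if the $\mu$-shortest paths spiral across it, and then we cut along the spiral instead.

\begin{lemma}\label{lemma-step}
Let $H$ be a connected plane graph with faces of length at most three and with non-negative vertex weights of total $w$. Let $u_0\in V(H)$ and $M\ge1$.
Let $\lambda$ and $\mu$ be non-negative integer functions on darts such that $\chi=\lambda-\mu$ is a form, $\Vert\partial\chi\Vert\le M$, and $\dist_\mu(u_0,v)\le M$ for all $v$.
Then there are a set $Y$, which is the vertex set of a union of at most two $\lambda$-geodesics, and at most six paths such that
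\begin{itemize}
\item each of the paths is a $\lambda$-geodesic in $H$ or in $H-Y$ and has $\mu$-length at most $16M$, and
\item after deleting their vertices, each component has weight at most $3w/4$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $T$ be the tree of $\lambda$-geodesics from $u_0$. By adding the same $dp$ to $\lambda$ and $\chi$, we can assume that $\lambda$ vanishes on the darts of $T$ directed away from $u_0$.
The \emph{level} $s(v)$ is the $\mu$-length of the path in $T$ from $u_0$ to $v$. The path in $T$ from $a$ to $b$ has $\chi$-length $s(a)-s(b)$. Hence, if a path $P$ from $a$ to $b$
is an edge of $T$ or forms a cycle with a path of $T$, then
\begin{equation}\label{eq-level}
|\chi(P)-s(a)+s(b)|\le M.
\end{equation}

Assign the weight of each vertex to an incident face. If some face receives at least $w/4$, then its vertices serve as the paths. Otherwise, consider the tree dual to the edges
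outside $T$. It has maximum degree at most three, and at a weighted centroid one branch has weight between $w/4$ and $w/2$. Thus there is an edge $e=v_1v_2$ such that each open side of
the cycle $Z$ in $T+e$ contains vertices of weight at most $3w/4$. Let $Y=V(Z)$, let $o$ be the vertex of $Z$ nearest to $u_0$ in $T$, and let $A_i$ be the path in $T$ from $o$ to $v_i$.
We can assume $s(v_1)\ge s(v_2)$. Put $t_j=s(o)+8jM$, and let $m$ be the largest integer with $t_m\le s(v_1)$. For $1\le j\le m$, a \emph{$j$-rung} in an open side $\Delta$ of $Z$ is a path
that has one end in $A_1$ and the other in $A_2$, both at levels in the open interval $(t_{j-1},t_j)$, and is otherwise drawn in $\Delta$.

We claim that each side $\Delta$ contains a $j$-rung of $\mu$-length at most $M$, for each $j$. Let $P^*$ be a path from $u_0$ to $v_1$ with $\mu(P^*)\le M$. Let $A$ be the union of the paths in $T$ from $u_0$
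to $v_1$ and $v_2$. The vertices of $A$ divide $P^*$ into \emph{segments}. Since $\chi\ge-\mu$, inequality~(\ref{eq-level}) shows that the level increases by at most $2M$ from the start of a segment to its end.
Let $b$ be the first vertex of $P^*$ in $A$ with $s(b)\ge t_{j-1}+6M$. Let $a$ be the last vertex of $P^*$ in $A$ before $b$ with $s(a)\le t_{j-1}+2M$, and let $P'$ be the subpath of $P^*$ from $a$ to $b$.
Then $t_{j-1}<s(a)$ and $s(b)<t_j$, and the other vertices of $P'$ in $A$ have levels strictly between $s(a)$ and $s(b)$. In particular, $P'$ meets $A$ only in $Z-\{o,v_1\}$.

Suppose that no segment of $P'$ is a $j$-rung in $\Delta$. The vertices $o$ and $v_1$ divide $Z$ into two arcs, and each segment of $P'$ in $\Delta$ has both ends inside the same arc.
Hence there is a simple curve $\alpha$ in $\Delta$ from $v_1$ to $o$ that is disjoint from $P'$. Let $P_1$ go from $o$ to $a$ along $T$, then along $P'$, and then from $b$ to $v_1$ along the arc containing $b$. By the choice of the levels, $P_1$ is a path.
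Let $P_2$ be the whole arc from $o$ to $v_1$ through $b$. Both paths form simple closed curves with $\alpha$. Therefore the winding numbers of $P_1$ followed by the reverse of $P_2$ are given by a difference of the indicator
functions of two disks, and $|\chi(P_1)-\chi(P_2)|\le M$ by Observation~\ref{obs-basic}(b). However,
$$\chi(P_1)-\chi(P_2)=s(b)-s(a)+\chi(P')\ge4M-M.$$
This contradiction proves the claim.

In each of these rungs $P$, replace the subpath formed by the internal vertices (if any) by the $\lambda$-geodesic in $H-Y$ with the same ends. The result $\tilde P$ is a $j$-rung in the same side, and $\lambda(\tilde P)\le\lambda(P)$.
By~(\ref{eq-level}), $|\chi(\tilde P)-\chi(P)|\le2M$, and thus $\mu(\tilde P)\le3M$.

The two new $j$-rungs and subpaths of $A_1$ and $A_2$ form a cycle $Z_j$. One open side $L_j$ of $Z_j$ contains the vertices of $Z$ of level at most $t_{j-1}$, and the other side $U_j$ contains those of level at least $t_j$.
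Let $j\in\{0,\ldots,m\}$ be largest such that $j=0$ or $L_j$ has weight at most $w/2$. Then $j=m$ or $U_{j+1}$ has weight at most $w/2$.
As our paths, we take the subpaths of $A_1$ and $A_2$ formed by the vertices with levels in $[t_{j-1},t_{j+1}]$, and the interiors of the new $j$-rungs and $(j+1)$-rungs, as far as they are defined.
Consider a component that remains after deleting them. If it avoids $Z$, it lies in one side of $Z$. If it contains a vertex of $Z$ of level less than $t_{j-1}$, then $j\ge1$ and it lies in $L_j$.
If it contains a vertex of $Z$ of level greater than $t_{j+1}$, then $j<m$ and it lies in $U_{j+1}$. In all cases its weight is at most $3w/4$.
\end{proof}

The \emph{size} of an instance is the total number of its vertices, edges and faces. In a forest of rooted trees, a \emph{root path} is a path that starts in a root.

\begin{lemma}\label{lemma-forest}
Consider a normalized instance of size $n$ and parameter $k\ge2$, with finite capacities, on a graph $G$ whose faces have length three. In time $n^{O(\log^2k)}$, we can compute a family $\PP$ of paths,
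closed under subpaths, with the following property. If a solution exists, then for some solution $\psi$ there is a spanning forest of $G$ with $O(k\log^2k)$ rooted trees in which every root path is tight and is a
concatenation of at most eight members of $\PP$.
\end{lemma}
\begin{proof}
Let $\tau=\lfloor\log_{4/3}(5k)\rfloor+1$. For a connected induced subgraph $R$ of $G$, a \emph{hole} is a face of $R$ that is not a face of $G$. A \emph{frame} is such a subgraph together with an integer in $[-4k,4k]$ for each hole.
For a frame, we use a deterministic minimum-cost flow algorithm to find a form $\psi_R\le\ell$ on $R$ that has the given excesses at the holes and minimizes the sum of the absolute excesses at the other faces. We discard the frame if there is no such form.
\emph{Geodesics of the frame} are taken with respect to $\ell-\psi_R$.

We generate frames of depth $0,\ldots,\tau$, starting with $G$. For each generated frame $R$, we try every set $Y$ that is the vertex set of at most $2(6\tau+1)$ of its geodesics, and we add all geodesics in $R$ and in $R-Y$ to $\PP$.
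We then try every way of deleting the vertices of at most $6(6\tau+1)$ of these paths. Each remaining component with at most $6\tau$ holes, with each choice of the integers, is a frame of the next depth.
We also add all single darts to $\PP$. Each frame generates $n^{O(\tau)}$ frames, and so this takes time $n^{O(\tau^2)}$.

Suppose now that there is a solution. By Lemma~\ref{lemma-prox}, there is a solution $\psi_0$ with $\Vert\partial\psi_0\Vert\le4k$. Fix a pin $u_0$. Among the solutions $\psi_0+dp$ with $p(u_0)=0$, let $\psi$ maximize $\sum_vp(v)$, and let $\mu$ be its slack.
Let $U$ be the set of pins reachable from $u_0$ by a sequence of pins with consecutive $\mu$-distances at most two. The function $p'(v)=\min(3,\dist_\mu(U,v))$ satisfies $dp'\le\mu$ and takes the values $0$ and $3$ on the pins.
Hence $\psi+dp'$ is a solution, and $p'=0$ by the maximality. We conclude that
\begin{itemize}
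\item[($*$)] $U$ contains all pins, and every vertex is reachable from a pin by a tight path.
\end{itemize}
Give each pin weight $1$, and for each terminal $f$ add $|\partial\psi(f)|$ to the weight of one incident vertex. Let $w(R)$ denote the weight of a subgraph $R$, so that $w(G)\le5k$.

We define a tree of connected induced subgraphs called \emph{cells}, with root $G$. Each cell is viewed as a frame with the excesses that the restriction of $\psi$ has at its holes. Cells of weight zero are leaves.
Consider a cell $R$ with $w(R)\ge1$, and let $h$ be the number of components of $G-V(R)$. Then $R$ has at most $h$ holes. By the choice of $\psi_R$, the form $\psi-\psi_R$ on $R$ has excess zero at the holes and total absolute excess at most $2w(R)$.
Let $\chi$ be the sum of the at most $w(R)$ paths in its decomposition from Observation~\ref{obs-basic}(c), extended by zero outside $R$. On $R$, the form $\psi-\chi$ lies between $\psi_R$ and $\psi$ and has the same excesses as $\psi_R$.
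Hence $\lambda=\mu+\chi$ is non-negative, and on $R$ it differs from $\ell-\psi_R$ by some $dp$.

Let $H$ arise from $G$ by contracting a spanning tree of each component of $G-V(R)$, and put $M=2w(R)(h+1)$. Each path of $\chi$ passes through at most $h$ holes, and so it splits into at most $h+1$ paths in the dual of $H$. Thus $\Vert\partial\chi\Vert\le M$ in $H$.
The pins have at most $w(R)+h$ images in $H$, and so by ($*$) all vertices of $H$ are at $\mu$-distance at most $2(w(R)+h)\le M$ from the image of $u_0$. Apply Lemma~\ref{lemma-step}, giving the contracted vertices weight zero.
Let $X_R$ be the set of vertices of $R$ on the resulting paths. The children of $R$ are the components of $R-X_R$.

Each child $R'$ has weight at most $\frac34w(R)$, and so all cells have depth at most $\tau$. The set $X_R\cup(V(G)\setminus V(R))$ induces at most $h+6$ components and meets every component of $G-V(R')$. By induction, $h\le6\tau$ for all cells.
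The contracted vertices cut each path of $H$ into at most $h+1$ paths of $R$. For the paths given by Lemma~\ref{lemma-step}, these pieces are geodesics of the frame $R$, in $R$ or in $R-Y$, and $Y\cap V(R)$ is the vertex set of at most $2(h+1)$ geodesics of the frame.
Consequently, all cells are among the generated frames, and all the pieces belong to $\PP$.

We now choose parents. For $v\in X_R$, consider the first of the six paths that contains $v$. If this path enters $v$ by a tight dart from a vertex of $R$, then that vertex is the parent of $v$; otherwise $v$ is a root.
In passing to the parent we either move backwards along the same path or switch to an earlier one. Hence we obtain a forest whose root paths consist of at most six members of $\PP$.
It has at most $6(1+h+16M)=O(w(R)\tau)$ roots. Cells of equal depth are disjoint, and so there are $O(k\tau^2)$ roots in total.

Finally, consider a leaf $R$. On $R$, the forms $\psi$ and $\psi_R$ have the same excesses, and so the geodesics of the frame are the $\mu$-geodesics. Let $E$ be the set of vertices of $R$ entered by a tight dart from outside $R$.
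Since $R$ contains no pin, ($*$) shows that each vertex of $R$ is reachable from $E$ by a tight path in $R$. The tight paths from $E$ of least tie-breaking weight are geodesics, and they form a forest rooted in $E$.
We attach each vertex of $E$ by its tight dart to a vertex outside $R$, which belongs to $X_{R'}$ for an ancestor $R'$ of $R$. This creates no new roots and adds two members of $\PP$ to a root path.
\end{proof}

\section{Recursion along separators}\label{sec-rec}

We use the cycle separator theorem of Miller~\cite{miller}: a simple plane triangulation with $N$ vertices and non-negative vertex weights has a cycle of length $O(\sqrt N)$ such that each of its open sides
contains at most two thirds of the total weight.

\begin{theorem}\label{thm-xp}
Given an instance of size $n$ and parameter at most $k$, where $k\ge2$, we can find a solution or decide that there is none using $n^{O(\sqrt k\log^3k)}$ arithmetic operations.
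\end{theorem}
\begin{proof}
We can assume that the graph has an edge and that the parameter is exactly $k$. Put a new vertex in each face and join it to all corners of the face by edges of infinite capacity. One of the resulting triangles takes over the role of the face.
The others get prescribed excess zero, and we extend $\beta$ so that it has excess zero at them. This gives an equivalent instance on a graph $G$ of size $O(n)$. We \emph{mark} the pins and the new vertices incident with the terminals,
so that $k$ vertices are marked. We normalize the instance and reduce all capacities greater than $2k$ to $2k$, as Lemma~\ref{lemma-prox} allows.

If $k$ is less than a suitable constant, we try all excesses with $\Vert\partial\psi\Vert\le4k$ and apply Observation~\ref{obs-basic}(d) and Lemma~\ref{lemma-pins}. Otherwise, we compute the family $\PP$ of Lemma~\ref{lemma-forest}.
Suppose that a solution exists, and let $\psi$ and the forest $F$ be as in that lemma. Make every marked vertex a root by deleting the edge to its parent. Then $F$ has $N$ trees, where $k\le N=O(k\log^2k)$.

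The graph $G/F$ has $N$ vertices and faces of length at most three. Repeatedly deleting an edge of a face of length at most two, we obtain a connected spanning subgraph $K$ whose faces all have length three, and which therefore has $3N-6$ edges.
The second barycentric subdivision of $K$ is a simple triangulation with $O(N)$ vertices. Apply Miller's theorem to it, giving weight one to the trees with marked roots. For each edge of the resulting cycle choose a closed face of $K$ containing it, and let $S'$ be the union
of the boundaries of these faces. Then $S'$ is connected and has $O(\sqrt N)$ edges. Each face of $S'$ is one of the chosen faces or is disjoint from the cycle, and so it contains at most $2k/3$ trees with marked roots.
Let $S\subseteq G$ consist of the edges of $S'$ and the root paths to their ends. Then $S$ is connected, and the closure of each of its faces contains at most $2k/3+O(\sqrt N)\le 3k/4-1$ marked vertices.

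The algorithm guesses $S$, the restriction of $\psi$ to $S$, and the restriction to $S$ of the function $\varphi$ with $\psi+\beta\equiv d\varphi$. For this it suffices to guess $O(\sqrt N)$ members of $\PP$, on which $\psi=\ell$, then $O(\sqrt N)$ further edges with values in $[-2k,2k]$,
and one value of $\varphi$. There are $n^{O(\sqrt k\log^3k)}$ possibilities. We discard those in which $S$ is disconnected or that violate a capacity, a congruence or the color of a pin on $S$.

For each face $f$ of $S$, form an instance on the part of $G$ drawn in the closure of $f$. The capacities of both darts of each boundary edge are set to the guessed values of $\psi$, and the faces outside $f$ are prescribed the excesses that these values give.
The instance keeps the terminals and pins inside $f$, and one boundary vertex becomes a pin with its guessed color. Solutions of these instances combine to a solution on $G$, and for the correct guess they all exist and have parameter at most $3k/4$.
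We discard the guesses that give a larger parameter, and solve the instances recursively.

The recursion has depth $O(\log k)$, and so all instances have size $nk^{O(1)}=n^{O(1)}$. The exponents on successive levels decrease geometrically, and the bound follows.
\end{proof}

\section{Shortening long cylinders}\label{sec-tube}

In the remaining two sections, $G$ is a loopless connected plane graph with a non-empty precolored subgraph $C$. We consider the instance of Observation~\ref{obs-col}, normalized and with parameter at most $k$, where $k\ge2$. Put $B=2k^4$.
A form, admissible or not, is \emph{small} if its excess is at most $2k$ in absolute value at the terminals and zero elsewhere.

We need a length function that does not depend on the solution. For each ordered pair of distinct terminals, choose an admissible form with excess $1$ at the first, $-1$ at the second and $0$ elsewhere, if there is one.
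Let $\Psi$ consist of these forms and the zero form, let $m=|\Psi|\le k^2$, and define
$$\nu=\sum_{\gamma\in\Psi}(\ell-\gamma),\qquad\rho(u,v)=\dist_\nu(u,v)+\dist_\nu(v,u).$$
Then $\nu\ge0$ and $\rho$ is a pseudometric. If $\mu$ is the slack of a small form, then $\nu-m\mu$ is a form, and by Observation~\ref{obs-basic}(b) every cycle $Z$ satisfies
\begin{equation}\label{eq-nu}
|\nu(Z)-m\mu(Z)|\le m(k^2+1)\le B.
\end{equation}
In particular,
\begin{equation}\label{eq-nu2}
-B\le\mu(Z)\le\nu(Z)+B\quad\text{and}\quad\nu(Z)\le B\bigl(\max(\mu(Z),0)+1\bigr).
\end{equation}

\begin{lemma}\label{lemma-tube}
Suppose we are given a small admissible form $\psi'$ with slack $\mu$ and $\partial(\psi'+\beta)\equiv0$, and a closed walk $W$ with $\mu(W)<2k$ that contains vertices $u,v$ with $\rho(u,v)\ge B^5$.
Then in polynomial time we can find a smaller loopless connected plane graph $G'\supseteq C$, with the same number of faces of length other than four, such that the precoloring extends to $G'$ if and only if it extends to $G$.
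\end{lemma}
\begin{proof}
The sign form $\delta'$ corresponding to $\psi'$ is the form of a $3$-coloring $\varphi'$ of $G$, which need not extend the precoloring. Decompose $W$ into cycles. By~(\ref{eq-nu2}), each of them has $\nu$-length at most $2kB\le B^2$.
Hence, for each integer $j$ with $0\le j\le B^2/2$, one of them contains a vertex $x$ with $2jB^3\le\rho(u,x)\le2jB^3+B^2$. The cycles chosen for distinct $j$ are at $\rho$-distance at least $B^3$ from one another.
Fewer than $2k$ of them are not tight. At most $k$ of them meet $C$, since $\nu$ vanishes on $C$. Discard both kinds. On all darts of the remaining cycles, $\delta'=1$.

Each remaining cycle splits the set of terminals and pins into two parts. Both parts are non-empty, since a cycle with no terminal on one side has $\delta'$-length zero. The cycles are disjoint, and so they give at most $2k$ distinct partitions.
As $B^2/2>3k+2k(2k+1)$, some $2k+2$ of them give the same partition. These cycles are nested, and the closed cylinders between them contain no terminal and no vertex of $C$. It follows that they run in the same direction and have the same length $L$.
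Every non-contractible cycle in these cylinders has $\delta'$-length $\pm L$, and thus at least $L$ edges.

Let $Z_1$ be the first of the nested cycles, and let $A_{ij}$ denote the cylinder between $Z_i$ and $Z_j$. Fewer than $2k$ darts of $W$ are not tight, and so among the other cycles we can choose consecutive ones $Z_2,Z_3$, in this order, such that all darts of $W$ in the interior of $A_{23}$ are tight.
Since $W$ crosses $A_{23}$ in both directions, $A_{23}$ contains a tight closed walk $W'$ that includes $Z_2$ and $Z_3$. Obtain $G'$ by removing the interior of $A_{23}$ and identifying $Z_2$ with $Z_3$ so that the directions and the colors under $\varphi'$ match.
Then $\varphi'$ is a coloring of $G'$, and $\delta'$ is a sign form on $G'$.

We first prove the following claim.
\begin{quote}
Let $j\in\{2,3\}$. Suppose $Z_1$ and $Z_j$ are $3$-colored so that the form of the coloring has the same sum $q$ along both, where $|q|<L$ and $q\ge L-4k$. Then the coloring extends to $A_{1j}$.
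\end{quote}
Extend the form of the coloring to a form $\theta$ on $A_{1j}$ with odd values and with excess zero at all faces inside the cylinder. This is possible because the two sums agree. Put $\kappa=(1-\theta)/2$.
A cycle $Y$ in $A_{1j}$ has $\theta(Y)=0$ if it is contractible and $\theta(Y)=\pm q$ otherwise. Hence $\kappa(Y)\ge1$ and $|\kappa(Y)-\mu(Y)|\le2k$. By~(\ref{eq-nu2}), $\nu(Y)\le B^2\kappa(Y)$. Consequently, every closed walk in $A_{1j}$ that meets both $Z_1$ and $Z_j$ has
$\kappa$-length at least $B$. On each of $Z_1$ and $Z_j$, the function $\kappa$ is non-negative with sum at most $2k$. Thus any path from $Z_1$ to $Z_j$ and any path from $Z_j$ to $Z_1$ have total $\kappa$-length at least $B-4k\ge2$.

Next, consider a path $P$ that has both ends on $Z_i$, where $i\in\{1,j\}$, and is otherwise drawn in the interior of the cylinder. It bounds a disk together with an arc $P'$ of $Z_i$, which we direct like $P$. Replacing $P'$ by $P$ gives a non-contractible cycle, and so $P$ has at least as many edges as $P'$.
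Since $\theta(P)=\theta(P')$ and $|\theta|=1$ on $P'$, we get $\kappa(P)\ge0$.

Replace each of $Z_1$ and $Z_j$ by a single vertex, $z_1$ and $z_j$, dropping their edges. We have shown that no cycle has negative $\kappa$-length and that $\dist_\kappa(z_1,z_j)+\dist_\kappa(z_j,z_1)\ge2$.
By Observation~\ref{obs-basic}(d), there are functions $p$ with $dp\le\kappa$ for three consecutive values of $p(z_j)-p(z_1)$. Each form $\theta+2dp$ on $A_{1j}$ has values $\pm1$ and excesses divisible by three, and it equals $\theta$ on the boundary.
It is therefore the form of a coloring that agrees with the given one on $Z_1$, and on $Z_j$ up to adding a constant. The constant takes all three values, and the claim follows.

Suppose now that the precoloring extends to one of $G$ and $G'$. Apply Lemma~\ref{lemma-prox} to the instance of that graph, normalized using $\delta'$. We obtain an extension $\varphi$ whose form $\delta$ satisfies $q=\delta(Z_1)\ge L-4k$.
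If $|q|<L$, we keep $\varphi$ outside the cylinder between $Z_1$ and $Z_3$, and the claim lets us fill in either $A_{12}$ or $A_{13}$. Thus both graphs have an extension.

It remains to consider $q=\pm L$. If $\varphi$ colors $G$, then $\delta$ and $\pm\delta'$ agree on all closed walks in $A_{23}$. Since $\delta'=1$ on $W'$, we get $\delta=\pm\delta'$ on every dart of $W'$. Hence $\varphi\mp\varphi'$ is constant on $Z_2\cup Z_3$, and $\varphi$ gives a coloring of $G'$.
If $\varphi$ colors $G'$, then $\varphi\mp\varphi'$ is a constant $c$ on the identified cycle, and we color $A_{23}$ by $c\pm\varphi'$.
\end{proof}

\section{Coloring plane near-quadrangulations}\label{sec-col}

We will solve the problem on a small subgraph and add violated constraints until the answer is correct. First we remove the cycles of $\nu$-length zero.

Call a dart \emph{rigid} if it lies on a closed walk $Y$ with $\nu(Y)=0$. For such a walk, $\ell(Y)=0$ and $\gamma(Y)=0$ for all $\gamma\in\Psi$. Each summand in the decomposition of an admissible form $\psi$ is admissible and has the excesses of a member of $\Psi$.
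Hence $\psi(Y)=0=\ell(Y)$, and so $\psi=\ell=0$ on all rigid darts. Take a spanning forest of the subgraph formed by the rigid darts. Add a suitable $dp$ to $\beta$, and $p$ to the colors of the pins, so that $\beta$ vanishes on this forest, and contract the forest.
If pins of different colors are merged, there is no solution.

Next, draw a \emph{guard loop} of capacity $2k$ in both directions in each terminal $f$. The inside of the loop becomes the terminal. The rest of $f$ gets prescribed excess zero, and we define $\beta$ on the loop so that it has excess zero there.
Let $H$ be the resulting graph. By Lemma~\ref{lemma-prox}, the instance on $H$ is equivalent to the one on $G$. Its admissible forms are small, and $\partial\beta\equiv0$ at all faces other than the terminals.

The vertices merged into one vertex of $H$ are joined in $G$ by paths of rigid darts. Thus $\rho$ is unchanged, and closed walks of $H$ without loops lift to closed walks of $G$ with the same slack under any admissible form.
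Moreover, every cycle of $H$ other than a loop has positive $\nu$-length and satisfies~(\ref{eq-nu}) and~(\ref{eq-nu2}). Hence the slack $\mu$ of a small form satisfies
\begin{equation}\label{eq-tame}
\mu(W)\le(B+1)\nu(W)\quad\text{for every closed walk $W$ in $H$ without loops.}
\end{equation}

For a non-negative integer function $\mu$ on the non-loop darts of $H$, the \emph{$\mu$-route} from $u$ to $v$ is the path that lexicographically minimizes the $\mu$-length, the $\nu$-length and the tie-breaking weight.

\begin{lemma}\label{lemma-route}
Let $\mu$ be the slack of an admissible form on $H$, let $W$ be a $\mu$-route, and let $P$ be a path with the same start and end. Then $\nu(W)\le\nu(P)+B\mu(P)$.
\end{lemma}
\begin{proof}
The darts of $P$ not on $W$, together with the reverses of the darts of $W$ not on $P$, decompose into cycles. For one such cycle, exchange its darts coming from $W$ for its darts coming from $P$. Let $a$ and $b$ be the resulting changes in the sums of $\mu$ and $\nu$.
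The new set of darts contains a path with the same start and end as $W$. Hence $a\ge0$, and if $a=0$, then $b\ge0$. By~(\ref{eq-nu}), $b\ge ma-B\ge -B$. In all cases $b\ge-Ba$. Summing over the cycles gives $\nu(P)-\nu(W)\ge-B(\mu(P)-\mu(W))$.
\end{proof}

A \emph{certificate} is a loop, or a closed walk $W$ without loops such that $\nu(W)\le B^8$ and $W$ consists of at most $k$ $\mu$-routes and at most one further dart. Here $\mu$ may be any non-negative integer function
such that $\mu(W')\le B^3\nu(W')$ for all closed walks $W'$ without loops.

\begin{lemma}\label{lemma-cross}
A union of $t\ge1$ certificates is a subdivision of a graph with $(tk)^{O(1)}$ edges.
\end{lemma}
\begin{proof}
The union consists of $O(tk)$ routes and single edges, and so it suffices to show that the intersection of two of the routes has $k^{O(1)}$ components. Let $\mu$ and $\mu'$ be their functions. Each of the two routes has at most $B^8+2B^{11}$ darts on which one of $\nu$, $\mu$ and $\mu'$ is positive.
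Delete these darts, and consider one remaining subpath of each route. Their common vertices appear on both in the same order, since otherwise there would be a non-loop cycle of $\nu$-length zero. Between two common vertices, both subpaths minimize the tie-breaking weight among the paths on which
$\nu$, $\mu$ and $\mu'$ vanish, and so they coincide. Hence the two subpaths are disjoint or intersect in a path.
\end{proof}

The next lemma bounds the number of certificates that will be needed. The matrices in its proof are used only in the analysis.

\begin{lemma}\label{lemma-chain}
Let $H_0\subseteq\cdots\subseteq H_t$ be subgraphs of $H$, and let $Q$ be a path in $H$. For the excess function $x$ of a small form, let $J_i(x)$ be the set of values $\psi(Q)$ over all forms $\psi$ on $H$ such that $\partial\psi=x$ and $\psi\le\ell$ on the darts of $H_i$.
There are only $O(k^5)$ indices $i$ such that $J_i(x)\ne J_{i-1}(x)$ and $|J_i(x)|\le2k$ for some $x$.
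\end{lemma}
\begin{proof}
Put $s=2k+1$. By Observation~\ref{obs-basic}(d), the sets $J_i(x)\subseteq J_{i-1}(x)$ are intervals of integers. Hence, for each index in question there are $x$ and a form $\psi_i$ witnessing a value in $J_{i-1}(x)$ that is not congruent modulo $s$ to any element of $J_i(x)$.
Let $\Omega$ exceed all capacities and all values of these forms.

Form a digraph on the faces of $H$, with $\Omega$ \emph{inner arcs} for each dart $e$, directed from the face on the left of $e$ to the face on its right. Let $D_i$ consist of the first $\ell(e)$ of these arcs for each dart $e$ of $H_i$, and of all the arcs of the other darts.
Give each terminal also $2k$ entering \emph{input arcs} and $2k$ leaving \emph{output arcs}. For an inner arc $a$ of a dart $e$, let $\sigma(a)$ be $1$ if $e$ is on $Q$, $-1$ if $\bar e$ is on $Q$, and $0$ otherwise. For input arcs, let $\sigma(a)=0$.

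For a complex $s$-th root of unity $\zeta$, define a matrix $N(\zeta)$ with rows indexed by the inner and input arcs and columns by the inner and output arcs. The entry $(a,b)$ is $y_{ab}\zeta^{\sigma(a)}$ if the head of $a$ is the tail of $b$, and zero otherwise, where the $y_{ab}$ are independent variables.
In addition, we add $1$ to the entry $(a,a)$ for each inner arc $a$. We \emph{restrict to $D_i$} by setting $y_{ab}=0$ for all inner arcs $a\notin D_i$.

Given $x$, fix a set $I$ of $x(f)$ input arcs at each $f$ with $x(f)>0$, and a set $O$ of $-x(f)$ output arcs at each $f$ with $x(f)<0$. Consider the minor of $N(\zeta)$ on the inner arcs together with $I$ and $O$.
A term of its expansion chooses a set of inner arcs which, together with $I$ and $O$, enters each face as often as it leaves it, and a matching of entering to leaving arcs at each face. Every such choice occurs. The chosen arcs give a form $\psi$ with $\partial\psi=x$, and the term is $\pm\zeta^{\psi(Q)}$ times a monomial
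that determines the choice. Multiply the minor by $\zeta^{-\psi_i(Q)}$ and average over all $\zeta$. Exactly the terms with $\psi(Q)\equiv\psi_i(Q)\pmod s$ survive. The average $F_i$ therefore vanishes when restricted to $D_i$, but not when restricted to $D_{i-1}$.

Let $N_0(\zeta)$ be the block of $N(\zeta)$ on the inner arcs. Its determinant has constant term $1$, and so it stays non-zero under all restrictions. Our minor is $\det N_0(\zeta)$ times a minor of the Schur complement of $N_0(\zeta)$, which has at most $4k^4$ entries.
Thus $F_i$ is a polynomial in a fixed list of $c\le s(4k^4+1)$ rational functions, namely these determinants and entries for all $\zeta$. Let $\mathfrak p_i$ be the ideal of complex polynomials in $c$ variables that vanish on this list restricted to $D_i$.
It is prime, being the kernel of a homomorphism to a field. Since $D_i\subseteq D_{i-1}$, we have $\mathfrak p_{i-1}\subseteq\mathfrak p_i$, and $F_i$ shows that the inclusion is strict for each index in question.
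A chain of prime ideals of a polynomial ring in $c$ variables has at most $c$ strict inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We can assume that $C$ is non-empty, by precoloring one vertex. It suffices to solve the decision problem, since we can then add to $C$ an incident edge with an uncolored end, try the two colors of that end, and repeat. This does not increase $k$.

We normalize the instance and construct $H$; if either step fails, there is no extension. Fix a path $Q_{uv}$ in $H$ for each ordered pair of pins, trivial when $u=v$. Let $H_0$ consist of the pins and the guard loops. We proceed in rounds, each of which stops, restarts the algorithm with a smaller graph $G$, or adds one certificate.

In round $i$, extend $H_{i-1}$ to a connected subgraph $H^+$ of $H$ by an inclusion-minimal set of edges. Consider the instance on $H^+$ with the same capacities, form $\beta$, terminals and pins, and with excess zero prescribed at all other faces.
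We suppress the vertices of degree two that are not pins and not on loops, adding up the capacities and the values of $\beta$. By Lemma~\ref{lemma-cross}, the result has size $(ik)^{O(1)}$. We solve it by Theorem~\ref{thm-xp}. If it has no solution, then neither has $H$, and we stop.
Otherwise, extend its solution to a form $\psi$ on $H$ with excess zero at all faces other than the terminals, ignoring the remaining capacities. The form $\psi$ is small and satisfies $\psi\le\ell$ on $H_{i-1}$. It is congruent, because $\partial(\psi+\beta)\equiv0$ and $H^+$ is connected and contains the pins.
Let $x=\partial\psi$. We distinguish two cases.

Suppose first that no admissible form on $H$ has excesses $x$. By Observation~\ref{obs-basic}(d), some cycle has negative length with respect to $\mu=\ell-\psi$. If it can be chosen as a loop, this loop is our certificate.
Otherwise, by~(\ref{eq-nu2}), the minimum of $\mu(Z)/\nu(Z)$ over the non-loop cycles is $-a/b$ for some positive integers $a,b\le B$, which we find by trying all of them. Choose $p$ so that $\mu'=b\mu+a\nu+dp$ is non-negative on the non-loop darts.
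Take a dart $uv$ of a non-loop cycle of $\mu'$-length zero, and close it up by the $\mu'$-route from $v$ to $u$. The resulting cycle $Z$ has $\mu'(Z)=0$, and so $\mu(Z)<0$ and $\nu(Z)\le B$. By~(\ref{eq-tame}), $Z$ is a certificate.
We add the certificate to $H_{i-1}$ to obtain $H_i$. In the notation of Lemma~\ref{lemma-chain}, for any of the fixed paths we have $J_i(x)=\emptyset\ne J_{i-1}(x)$.

Suppose next that $\psi'$ is an admissible form with excesses $x$, and let $\mu=\ell-\psi'$. Apply Lemma~\ref{lemma-pins}. If it finds a solution, the precoloring extends and we stop.
Otherwise, we obtain pins $u_1,\ldots,u_t$. Let $W_j$ be the $\mu$-route from $u_j$ to $u_{j+1}$, and let $W$ be the concatenation of these routes, so that $\mu(W)<2k$. If $\rho(u_j,u_{j+1})\ge B^5$ for some $j$, we lift $\psi'$ and $W$ to $G$, apply Lemma~\ref{lemma-tube}, and restart with $G'$.
If not, then for each $j$ there is a path from $u_j$ to $u_{j+1}$ contained in a closed walk without loops of $\nu$-length less than $B^5$. By~(\ref{eq-tame}) and Lemma~\ref{lemma-route}, $\nu(W_j)\le B^5(1+B(B+1))\le2B^7$. Hence $W$ is a certificate, and we add it to obtain $H_i$.
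By Lemma~\ref{lemma-pins}, $\psi(W_j)>\ell(W_j)$ for some $j$. Thus, for the path $Q=Q_{u_ju_{j+1}}$, the value $\psi(Q)$ belongs to $J_{i-1}(x)$ but not to $J_i(x)$. Furthermore, $|J_i(x)|\le\mu(W)+1\le2k$, since $W\subseteq H_i$ passes through both ends of $Q$.

Every round that adds a certificate is therefore counted by Lemma~\ref{lemma-chain} for one of at most $k^2$ paths. Consequently, we stop or restart within $O(k^7)$ rounds, and Theorem~\ref{thm-xp} is only applied to instances of size $k^{O(1)}$.
Each application takes $2^{O(\sqrt k\log^4k)}$ arithmetic operations. All other steps take polynomial time, and there are at most $|G|$ restarts.
\end{proof}

\end{document}
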